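# A rational inverse function theorem and Jacobian criteria for the free skew field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a noncommutative rational function $s$ lies in the skew field generated by $r_1,\dots,r_h$ if and only if it is constant on the fibres of $r=(r_1,\dots,r_h)$ on a basic open set of matrix tuples. In particular, a free rational map with everywhere injective derivative on such a set has a free rational left inverse. A free rational self-map is an automorphism of the free skew field if and only if it is injective on a dense free set. This happens exactly when its Jacobian determinant on $n\times n$ matrices is a nonzero $n$-th power for infinitely many $n$. Finally, a free polynomial self-map of degree $d$ in $g$ variables has a free polynomial inverse as soon as its derivative is nonsingular at one matrix size $n\ge g(d-1)+2$. The theorems hold in every characteristic.

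## 1. Introduction

### Previous results

Pascoe [Pa] proved that a free map is injective if and only if its derivative is nonsingular at every point of every matrix size. The inverse is then a free map. For a complex free polynomial self-map, he showed that the inverse agrees at each size with a free polynomial, which may depend on the size.

Augat [Au] removed this dependence: a complex free polynomial self-map that is injective at **all** sizes has a free polynomial inverse. This is the strongest previous result of this kind known to me. Its proof uses the theorem of Dicks–Lewin [DL] and Schofield [Sc], recalled in Section 6.

For rational maps, Pascoe's theorem and the analytic inverse function theorems of [AKV, AM] give an inverse that is a free function. They do not show that it is rational. Birationality on matrices of large size is necessary for a free rational inverse, and is used as an obstruction in [Ra]. It is not sufficient (Example 7.2).

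### Definitions

Let $k$ be an algebraically closed field. Put $R=k\langle x_1,\dots,x_g\rangle$, and let $F$ be the free skew field, whose elements are the noncommutative rational functions in $x$. Put $F^e=F\otimes_kF^{\rm op}$ and $R^e=R\otimes_kR^{\rm op}$. For a set $\Omega$ of $g$-tuples of square matrices, write $\Omega(n)=\Omega\cap M_n(k)^g$.

A *pencil* is a square matrix $L=L_0+\sum_jL_jx_j$ with scalar matrices $L_j$. It is *full* if it is invertible over $F$. A *basic set* is a set
$$U_L=\{X: L(X)\text{ is invertible}\},\qquad L\text{ full}.$$
The domain of any rational expression is a basic set if it is nonempty. In particular, the set of all tuples is basic.

A *dense free set* is a nonempty set $\Omega$, closed under direct sums, such that every $\Omega(n)$ is Zariski open. When $k=\mathbb C$, we require only that each nonempty $\Omega(n)$ be open and dense in the Euclidean topology. Every basic set is a dense free set. Functions are always assumed to be defined on the sets where they are evaluated.

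For $r\in F^h$, let $k(r)$ be the skew subfield of $F$ generated by $k$ and $r_1,\dots,r_h$. Let $J\in(F^e)^{h\times g}$ be its Jacobian matrix, defined in Section 2.

### New results

**Theorem A (factorization).** *Let $r\in F^h$ and $s\in F$. Then $s\in k(r)$ if and only if there is a basic set $U$ such that*
$$r(X)=r(X')\ \Longrightarrow\ s(X)=s(X')\qquad(X,X'\in U).$$

**Theorem B (rational inverse function theorem).** *For any $h$ and $r\in F^h$, the following are equivalent.*

1. *$Dr(X)$ is injective at every point of some basic set.*
2. *$r$ is injective on some basic set.*
3. *$J$ has a left inverse over $F^e$.*
4. *$k(r)=F$; that is, $r$ has a free rational left inverse.*

When $h=g$ and $n$ is large, $r$ is an ordinary rational self-map of $M_n(k)^g$. Let $\Delta_n=\det Dr$ be its Jacobian determinant, a rational function of $gn^2$ commuting variables.

**Theorem C (Jacobian criteria for the free skew field).** *For $r\in F^g$, the following are equivalent.*

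1. *$x\mapsto r$ extends to a $k$-automorphism of $F$.*
2. *$J$ is invertible over $F^e$.*
3. *$r$ is injective on some dense free set.*
4. *$Dr$ is nonsingular throughout some dense free set.*
5. *For all large $n$, $\Delta_n$ is the $n$-th power of a nonzero rational function.*
6. *The same holds for infinitely many $n$.*

Conditions (5) and (6) replace Keller's condition that the Jacobian be constant. For example, $x\mapsto x^{-1}$ has $\Delta_n=\pm(\det X)^{-2n}$. I recall the equivalence of (1)–(3) over $\mathbb C$ being conjectured in talks by Augat, but know of no published statement or proof.

**Theorem D (one size suffices).** *Let $p\in R^g$ have degree at most $d$, where $d\ge2$, and fix $n\ge g(d-1)+2$. The following are equivalent.*

1. *$Dp(X)$ is nonsingular for every $X\in M_n(k)^g$.*
2. *$p$ is injective on $M_n(k)^g$.*
3. *$p$ has a free polynomial inverse.*

Theorem D contains Augat's theorem. Over $\mathbb C$, his theorem and Noetherianity give some threshold for $n$, but no bound on it. For fixed $g\ge 2$, our threshold is optimal up to a factor $O(\log d)$ (Example 7.4).

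Theorems A–C rest on a Nullstellensatz for $F$-bimodules, proved in Section 3. Its proof is modelled on M. Hall's proof of subgroup separability for free groups [Ha] and on Bergman's one-sided Nullstellensatz (see [HM]). It uses an extension lemma of Volčič [Vo].

## 2. Preliminaries

We identify $F$ with the rational expressions of nonempty matrix domain, modulo agreement on common domains [KVV]. We use the following standard facts; see [Co], [KVV] and the summary in [Vo, §2]. For a pencil $L$ of size $e$ and a subspace $W\subseteq k^e$, write $LW=\sum_{j=0}^gL_jW$.

**(P1)** $L$ is full if and only if $L(X)$ is invertible for some $X$, if and only if $\dim LW\ge\dim W$ for all $W$. In this case $U_L(n)\ne\varnothing$ for every $n\ge e$, by [DM, Theorem 1.8].

**(P2)** Every finite subset of $F$ consists of entries of $L^{-1}$ for a single full pencil $L$. Let $\mathcal O_L\subseteq F$ be the algebra generated by $x$ and the entries of $L^{-1}$. Evaluation at $X\in U_L(n)$ is a homomorphism $\mathcal O_L\to M_n(k)$.

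To *enlarge* $L$ is to replace it by $L\oplus L'$ with $L'$ full. This replaces $U_L$ by $U_L\cap U_{L'}$. Basic sets are closed under similarity, and contain $\left(\begin{smallmatrix}X&H\\0&Y\end{smallmatrix}\right)$ whenever they contain $X$ and $Y$. A dense free set meets any basic set in a dense free set.

**Lemma 2.1.** *If a square matrix $A$ over $\mathcal O_L$ is invertible at one point $P\in U_L$, then it is invertible over $F$, and hence throughout a basic set.*

*Proof.* Otherwise $Av=0$ for a column $v$ over $F$ with an entry equal to $1$. Then $A$ is singular throughout a basic set. For large $c$, this basic set is Zariski dense at the size of $P^{\oplus c}$. But $A(P^{\oplus c})$ is invertible. ∎

For $u=\sum a\otimes b\in\mathcal O_L\otimes\mathcal O_L^{\rm op}$, $X\in U_L(n)$ and $Y\in U_L(m)$, define
$$u(X,Y):k^{n\times m}\to k^{n\times m},\qquad H\mapsto\sum a(X)Hb(Y).$$
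The map $u\mapsto u(X,Y)$ is an algebra homomorphism. We apply it entrywise to matrices.

Let $r\in F^h$, and choose $L$ so that each $r_i$ is an entry of $L^{-1}$, say $r_i=(L^{-1})_{a_ib_i}$. The Jacobian matrix is
$$J_{ij}=-\sum_{c,c'}(L_j)_{cc'}\,(L^{-1})_{a_ic}\otimes(L^{-1})_{c'b_i}.$$
Block inversion and the resolvent identity give, for $X,Y\in U_L$,
$$r\begin{pmatrix}X&H\\0&Y\end{pmatrix}=\begin{pmatrix}r(X)&J(X,Y)H\\0&r(Y)\end{pmatrix},\tag{2.1}$$
$$r(X)-r(Y)=J(X,Y)(X-Y)\quad\text{if the sizes agree}.\tag{2.2}$$
Thus $Dr(X)=J(X,X)$. By (2.1) and the last assertion of Theorem 3.2 below, $J$ does not depend on $L$. Decomposing $H$ into blocks gives
$$J(X\oplus X',Y)\cong J(X,Y)\oplus J(X',Y),\tag{2.3}$$
and likewise in the second argument.

The next lemma is Pascoe's argument [Pa].

**Lemma 2.2.** *For a dense free set $\Omega\subseteq U_L$, the following are equivalent:*

- *(i) $r$ is injective on $\Omega$;*
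- *(ii) $J(X,Y)$ is injective for all $X,Y\in\Omega$;*
- *(iii) $Dr(X)$ is injective for all $X\in\Omega$.*

*Proof.* Assume (i), and let $J(X,Y)H=0$. By openness, $\left(\begin{smallmatrix}X&\lambda H\\0&Y\end{smallmatrix}\right)\in\Omega$ for some $\lambda\neq0$. By (2.1) this tuple has the same image as $X\oplus Y$, so $H=0$. Condition (ii) implies (i) by (2.2), and trivially implies (iii). Finally, $J(X,Y)$ is a direct summand of $Dr(X\oplus Y)$, so (iii) implies (ii). ∎

## 3. A Nullstellensatz for bimodules

Call a full pencil $\Lambda$ of size $e$ *irreducible* if $\dim\Lambda W>\dim W$ whenever $0\ne W\ne k^e$.

If a full pencil $L$ is not irreducible, a proper nonzero $W$ with $\dim LW=\dim W$ puts it in block triangular form, after constant changes of basis on the left and right. The diagonal blocks are square and full. Iterating, we obtain irreducible diagonal blocks, which we call the *blocks of $L$*. The set $U_L$ is the intersection of their basic sets.

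The following lemma is essentially [Vo, Lemma 3.1 and Proposition 3.2]. We prove it in the form we need and in arbitrary characteristic.

**Lemma 3.1.** *Let $L$ be full, and let $A_0,\dots,A_g\in k^{m\times\ell}$, with $A_0=\binom{I_\ell}{0}$. Suppose that $\sum_{j=0}^g\Lambda_j\otimes A_j$ is injective for every block $\Lambda$ of $L$. Then there are $N\ge m$, $\tau\ge1$ and $X\in U_L(N\tau)$ such that the first $\ell\tau$ columns of each $X_j$ form the matrix $\binom{A_j}{0}\otimes I_\tau$.*

*Proof.* Choose $N\ge m$ larger than $\ell$ times the size of $L$. Append zero rows to $A_j$ to obtain $\widehat A_j\in k^{N\times\ell}$. For $0\le j\le g$, let $Z_j$ be an $N\times(N-\ell)$ matrix of new noncommuting variables. For a block $\Lambda$ of size $e$, consider the pencil
$$\mathcal L=\sum_{j=0}^g\Lambda_j\otimes[\,\widehat A_j\ \ Z_j\,].$$
Its constant term is $\sum_j\Lambda_j\otimes[\widehat A_j\ 0]$. Its other coefficients are $\Lambda_j\otimes E_{ab}$, for $1\le a\le N$ and $\ell<b\le N$.

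We show that $\mathcal L$ is full. Let $W$ be a subspace of $k^e\otimes k^N=(k^e)^N$. Let $W'\subseteq k^e$ be spanned by the last $N-\ell$ components of the vectors of $W$. Then
$$\mathcal LW\supseteq\Lambda W'\otimes k^N,\qquad \dim W\le e\ell+(N-\ell)\dim W'.$$
If $W'=0$, the constant term is injective on $W$ by hypothesis. If $W'=k^e$, then $\mathcal LW$ is the whole space. In the remaining case, irreducibility gives
$$\dim\mathcal LW\ge N(1+\dim W')\ge\dim W.$$
So $\mathcal L$ is full by (P1).

Take $\tau$ large and substitute $\tau\times\tau$ matrices for the new variables. Let $\widetilde X_j$ be the resulting value of $[\widehat A_j\ Z_j]$. By (P1), invertibility of $\sum_j\Lambda_j\otimes\widetilde X_j$ is a nonempty Zariski open condition for each block $\Lambda$. So is invertibility of $\widetilde X_0$. Choose a substitution satisfying all these conditions, and put $X_j=\widetilde X_j\widetilde X_0^{-1}$.

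Every $\Lambda(X)$ is invertible, so $X\in U_L$. Since $\widetilde X_0$ fixes the first $\ell\tau$ basis vectors, $X_j$ and $\widetilde X_j$ have the same first $\ell\tau$ columns. ∎

**Theorem 3.2.** *Let $T\in(F^e)^{p\times q}$ and $t\in(F^e)^{1\times q}$. Then $t\in(F^e)^{1\times p}T$ if and only if there is a basic set $U$ with*
$$\ker T(X,Y)\subseteq\ker t(X,Y)\qquad\text{for all }X,Y\in U.$$
*In particular, taking $T=0$, an element of $F^e$ that vanishes on $U\times U$ is zero.*

*Proof.* If $t=cT$, take a basic set on which $c$ and $T$ are defined.

Conversely, suppose that $t\notin(F^e)^{1\times p}T$, and let $U_L$ be a basic set. We construct $X,Y\in U_L$ and $H$ with $T(X,Y)H=0\ne t(X,Y)H$.

Write the entries of $T$ and $t$ as sums of tensors $a\otimes b$. Enlarge $L$ so that all these $a$ and $b$ are entries of $L^{-1}$. The left $F^e$-module
$$M=(F^e)^{1\times q}/(F^e)^{1\times p}T$$
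is an $F$-bimodule. Let $v_1,\dots,v_q$ be the images of the standard basis. For a row $u$, the element $uv=\sum_i u_iv_i$ is the class of $u$. Hence $Tv=0$ and $tv\ne0$.

*Step 1: a finite-dimensional piece of $M$.* Regard $M$ as a right vector space over $F$. Let $M_1$ be the span of all $v_i$ and all $(L^{-1})_{\alpha\beta}v_i$. Put $M_2=M_1+\sum_jx_jM_1$. Note that $tv\in M_1$.

Choose a basis of $M_1$, of length $\ell$, and extend it to a basis of $M_2$, of length $m$. Write $[w]\in F^m$ for the coordinate column of $w\in M_2$, and $[w]_1$ for its first $\ell$ entries. Put $x_0=1$. Left multiplication is right $F$-linear, so there are $A_j\in F^{m\times\ell}$ with
$$[x_jw]=A_j[w]_1\quad(w\in M_1),\qquad A_0=\binom{I_\ell}{0}.$$

A block $\Lambda$ of $L$, of size $e$, is invertible over $F$. It therefore acts injectively on the direct sum $M^{\oplus e}$. Its restriction $M_1^{\oplus e}\to M_2^{\oplus e}$ has matrix $\sum_j\Lambda_j\otimes A_j$. Hence this matrix has a left inverse $B_\Lambda$ over $F$.

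*Step 2: specializing the right action.* Choose an enlargement $L'$ of $L$ such that $\mathcal O=\mathcal O_{L'}$ contains:

- the entries of all $A_j$ and $B_\Lambda$;
- the coordinates of all $v_i$ and $(L^{-1})_{\alpha\beta}v_i$;
- the inverse of one nonzero coordinate of $tv$.

Pick $Y_0\in U_{L'}$, of size $n$ say. For every block $\Lambda$ of $L$, the matrix $\sum_j\Lambda_j\otimes A_j(Y_0)$ has the left inverse $B_\Lambda(Y_0)$.

*Step 3: completing the left action.* Apply Lemma 3.1 to $L$ and the $mn\times\ell n$ matrices $A_j(Y_0)$. This gives $N$, $\tau$ and $X\in U_L(N\tau)$. Put $Y=Y_0\otimes I_\tau\in U_{L'}\subseteq U_L$.

Let $M_i^\circ$ be the set of vectors of $M_i$ with coordinates in $\mathcal O$. Define a $k$-linear map
$$\Phi:M_2^\circ\to k^{N\tau\times n\tau},\qquad \Phi(w)=\binom{[w](Y_0)}{0}\otimes I_\tau.$$
Then
$$\Phi(wb)=\Phi(w)b(Y)\qquad(w\in M_2^\circ,\ b\in\mathcal O).\tag{3.1}$$
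If $w\in M_1^\circ$, then $\Phi(w)$ is supported in the first $\ell n\tau$ rows. The prescribed columns of $X_j$ therefore give
$$\Phi(x_jw)=X_j\Phi(w)\qquad(w\in M_1^\circ).\tag{3.2}$$

*Step 4: verification.* Put $H_i=\Phi(v_i)$. Fix $i$ and $\beta$, and let $w_\alpha=(L^{-1})_{\alpha\beta}v_i\in M_1^\circ$. Then $\sum_\alpha L_{\gamma\alpha}w_\alpha=\delta_{\gamma\beta}v_i$ for every $\gamma$. The entries of $L$ are affine linear, so (3.2) gives
$$\sum_\alpha L_{\gamma\alpha}(X)\Phi(w_\alpha)=\delta_{\gamma\beta}H_i.$$
Since $L(X)$ is invertible, $\Phi(w_\alpha)=(L^{-1})_{\alpha\beta}(X)H_i$.

Together with (3.1), this shows that $\Phi(av_ib)=a(X)H_ib(Y)$ for every tensor $a\otimes b$ occurring in $T$ or $t$. Consequently
$$T(X,Y)H=\Phi(Tv)=0,\qquad t(X,Y)H=\Phi(tv).$$
One coordinate of $tv$ is a unit of $\mathcal O$, so $\Phi(tv)\ne0$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* The elements of $F$ that are constant on the fibres of $r$ on some basic set form a skew subfield containing $k$ and the $r_i$. This proves necessity.

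Conversely, let $s$ be constant on the fibres of $r$ on a basic set $U$. Suppose that $X,Y\in U$ and that a matrix $H$ satisfies $r_i(X)H=Hr_i(Y)$ for all $i$. Put
$$Z=X\oplus Y,\qquad S=\begin{pmatrix}I&H\\0&I\end{pmatrix}.$$
Then $S$ commutes with each $r_i(Z)$, so $r(S^{-1}ZS)=r(Z)$. By hypothesis, $s(S^{-1}ZS)=s(Z)$. This says that $s(X)H=Hs(Y)$.

Theorem 3.2 now gives $c_i\in F^e$ with
$$s\otimes1-1\otimes s=\sum_ic_i\,(r_i\otimes1-1\otimes r_i).$$
Put $E=k(r)$, and apply both sides to the element $1\otimes1$ of the bimodule $F\otimes_EF$. We obtain $s\otimes1=1\otimes s$ there.

If $s\notin E$, then $1,s$ extend to a basis $\mathcal B$ of $F$ as a right $E$-space, and $F\otimes_EF=\bigoplus_{b\in\mathcal B}b\otimes F$. The nonzero elements $s\otimes1$ and $1\otimes s$ would lie in different summands. Hence $s\in E$. ∎

*Proof of Theorem B.* Lemma 2.2 gives (1)⇔(2). Theorem A, applied to $s=x_1,\dots,x_g$, gives (2)⇔(4). By Lemma 2.2, condition (2) says that $\ker J(X,Y)=0$ for all $X,Y$ in a basic set. By Theorem 3.2, with $T=J$ and $t$ running over the unit rows, this is equivalent to (3). ∎

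## 5. Proof of Theorem C

Let $h=g$, and let $U=U_L$ be as in Section 2. We may assume that any dense free set under consideration lies in $U$. Put
$$\delta(X,Y)=\det J(X,Y).$$
By (2.3), $\delta$ is multiplicative under direct sums in each argument. Also $\Delta_n(X)=\delta(X,X)$.

On $U(n)\times U(m)$, the function $\delta$ is a polynomial divided by powers of $\det L(X)$ and $\det L(Y)$. Call an irreducible factor of the numerator *mixed* if it involves entries of both $X$ and $Y$. Say that $\delta$ *splits at $(n,m)$* if it is not identically zero there and has no mixed factor. It is then a function of $X$ times a function of $Y$, so
$$\delta(X,Y)\delta(X',Y')=\delta(X,Y')\delta(X',Y)\tag{5.1}$$
for all $X,X'\in U(n)$ and $Y,Y'\in U(m)$.

**Lemma 5.1.** *Let $\Omega\subseteq U(n)$ and $\Omega'\subseteq U(m)$ be nonempty and Zariski open, or, when $k=\mathbb C$, nonempty, Euclidean open and dense. If $\delta$ has no zero on $\Omega\times\Omega'$, then it splits at $(n,m)$.*

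*Proof.* Suppose that $f$ is a mixed factor, and let $\Sigma=\{f=0\}$. For generic $X$, the polynomial $f(X,\cdot)$ is nonconstant and so has a zero. The same holds with the roles reversed. Thus both projections of the irreducible variety $\Sigma$ are dominant.

In the Zariski case, the preimages of $\Omega$ and $\Omega'$ in $\Sigma$ are nonempty and open, so they meet. In the Euclidean case, generic smoothness gives a nonempty smooth Zariski open subset $\Sigma^\circ$ on which both projections are submersions, and hence open maps. The two preimages are open and dense in $\Sigma^\circ$, so again they meet.

A common point is a zero of $\delta$ in $\Omega\times\Omega'$, a contradiction. ∎

**Lemma 5.2.** *If $\delta(P,P)\ne0$, there is a basic set $V\subseteq U$ on which $\delta(X,P)\delta(P,X)\neq0$.*

*Proof.* The operator $H\mapsto aHb$ has matrix $a\otimes b^{\mathsf T}$. Hence, up to a reordering of bases, both $J(X,P)$ and the transpose of $J(P,X)$ are evaluations at $X$ of fixed square matrices over $\mathcal O_L$. Both are invertible at $X=P$. Apply Lemma 2.1. ∎

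We introduce an auxiliary condition:

**(S)** There is $m_0$ such that $\Delta_{m_0}\not\equiv0$ on $U(m_0)$, and $\delta$ splits at $(m,m)$ for every multiple $m$ of $m_0$.

**Each of (1) and (2) implies (3), and (3)⇔(4).** The first assertion follows from Theorem B, and the second from Lemma 2.2.

**(4)⇒(S).** Let $\Omega$ be the given set, and choose $m_0$ with $\Omega(m_0)\ne\varnothing$. Then $\Omega(m)\neq\varnothing$ for every multiple $m$ of $m_0$. By Lemma 2.2, $\delta$ has no zero on $\Omega\times\Omega$. Apply Lemma 5.1.

**(S)⇒(1) and (2).** Choose $P\in U(m_0)$ with $\delta(P,P)\neq0$, and take $V$ from Lemma 5.2. For $X\in V(n)$, apply (5.1) at size $nm_0$ to $X^{\oplus m_0}$ and $P^{\oplus n}$. This gives
$$\delta(X,X)^{m_0^2}\,\delta(P,P)^{n^2}=\bigl(\delta(X,P)\delta(P,X)\bigr)^{nm_0}\ne0.$$
Thus $Dr$ is nonsingular throughout the basic set $V$. By Lemma 2.2 and Theorem B, $r$ is injective on $V$, $k(r)=F$, and $J'J=I$ for some $J'$ over $F^e$.

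The evaluations of $J$ are square matrices, so $JJ'-I$ vanishes at all pairs from a basic set. By Theorem 3.2, $JJ'=I$. This proves (2).

For large $n$, the map $r:V(n)\to M_n(k)^g$ is injective, and hence dominant. Therefore substituting $r$ into a rational expression with nonempty domain gives an expression with nonempty domain. Substitution respects equivalence of expressions, so it defines an endomorphism of $F$. This endomorphism is injective because $F$ is a skew field, and its image is $k(r)=F$. This proves (1).

**(2)⇒(5).** Enlarge $L$ so that $J^{-1}$ is defined on $U\times U$. This does not change $\Delta_n$ for large $n$. Now $\delta$ has no zeros, so (5.1) holds at all sizes by Lemma 5.1.

By (P1), we can choose $P\in U(c)$ and $Q\in U(c+1)$ for some $c$. Put
$$a(X)=\frac{\delta(X,Q)}{\delta(X,P)},\qquad b(X)=\frac{\delta(Q,X)}{\delta(P,X)}.$$
Fix $Z\in U(n)$. For $X\in U(n)$ and $W\in U(w)$, apply (5.1) with first arguments $X,Z$ and second arguments $Z^{\oplus w},W^{\oplus n}$. We get
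$$\left(\frac{\delta(X,Z)}{\delta(Z,Z)}\right)^{w}=\left(\frac{\delta(X,W)}{\delta(Z,W)}\right)^{n}.$$
Dividing the case $W=Q$ by the case $W=P$ gives $\delta(X,Z)/\delta(Z,Z)=(a(X)/a(Z))^n$. Symmetrically, $\delta(Z,X)/\delta(Z,Z)=(b(X)/b(Z))^n$. One more use of (5.1) yields
$$\Delta_n(X)=\frac{\delta(X,Z)\delta(Z,X)}{\delta(Z,Z)}=\delta(Z,Z)\left(\frac{a(X)b(X)}{a(Z)b(Z)}\right)^n.$$
The nonzero constant $\delta(Z,Z)$ is an $n$-th power in $k$, so (5) holds.

**(5)⇒(6)** is immediate.

**(6)⇒(S).** Let $\mathcal N$ be an infinite set of sizes as in (6), all large enough that $U(n)\ne\varnothing$. Choose $m_0\in\mathcal N$, and let $m$ be a multiple of $m_0$. Taking direct sums, we find $P\in U(m)$ with $\delta(P,P)\ne0$. Take $V$ from Lemma 5.2.

Suppose that $\delta$ has a mixed factor $f(X,Y)$ at $(m,m)$. Let $\mu\ge1$ be its multiplicity in $\delta(X,Y)\delta(Y,X)$.

Some residue class modulo $m$ contains infinitely many elements of $\mathcal N$. So we can choose $n_1,n\in\mathcal N$ with
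$$V(n_1)\ne\varnothing,\qquad n=n_1+(c+2)m\ \text{ for some }c\ge0,\qquad n>\mu.$$
Choose $Z_1\in V(n_1)$ with $\Delta_{n_1}(Z_1)\ne0$, and put $Z=Z_1\oplus P^{\oplus c}$. For $X,Y\in U(m)$,
$$\Delta_n(X\oplus Y\oplus Z)=\delta(X,Y)\delta(Y,X)\,\gamma(X)\gamma(Y)\,\delta(Z,Z),\tag{5.2}$$
where $\gamma(X)=\delta(X,X)\delta(X,Z)\delta(Z,X)$. This function is nonzero at $X=Y=P$. Since $f$ is mixed, its multiplicity in (5.2) is exactly $\mu$.

On the other hand, $\Delta_n=\varphi^n$ for a rational function $\varphi$. The coordinate ring of $U(n)$ is integrally closed, so $\varphi$ is regular on $U(n)$. Thus (5.2) is an $n$-th power, and $n$ divides $\mu$. This contradicts $0<\mu<n$. Hence (S) holds, and Theorem C is proved. ∎

## 6. Proof of Theorem D

For a word $w$, put $\partial_jw=\sum_{w=ux_jv}u\otimes v\in R^e$, and extend linearly. For $p\in R^g$, the matrix $(\partial_jp_i)$ satisfies (2.1) at all tuples, so it is the Jacobian matrix $J$. We use the following result.

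**Theorem (Dicks–Lewin [DL] for $g=2$; Schofield [Sc] in general).** *Over any field, $x\mapsto p$ is an automorphism of $R$ if and only if $J$ is invertible over $R^e$.*

Grade $R^e$ by total degree. The next lemma passes from matrices to a skew field. Related uses of skew fields for tensor products of free algebras occur in [HK, KlVV].

**Lemma 6.1.** *Let $\Gamma$ be an $N\times N$ matrix over $R^e$ such that $\Gamma(X,Y)$ is nilpotent for all $X,Y\in M_m(k)^g$. Then every entry of $\Gamma^N$ of degree less than $2m$ is zero.*

*Proof.* Let $S=k[u_1,\dots,u_m][\theta;\sigma]$ be the skew polynomial ring in which $\sigma$ permutes the $u_i$ cyclically. Let $C=k[u_1,\dots,u_m,t]$. There is an embedding $\iota:S\to M_m(C)$ given by
$$f(u)\mapsto\operatorname{diag}(f,\sigma f,\dots,\sigma^{m-1}f),\qquad\theta\mapsto t\sum_{a\bmod m}E_{a,a+1}.$$
Its image spans the full matrix algebra over the fraction field of $C$.

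It follows that $S$ satisfies no nonzero polynomial identity of degree less than $2m$. Otherwise it would satisfy a multilinear one, which would pass to the full matrix algebra. That is impossible by [AL].

Hence the homomorphisms $\rho:R\to S$ jointly separate the polynomials of degree less than $2m$. Taking tensor products, the maps
$$\rho\otimes\rho':R^e\to S\otimes S^{\rm op}$$
jointly separate the elements of degree less than $2m$. It therefore suffices to show that $\Gamma'=(\rho\otimes\rho')(\Gamma)$ always satisfies $\Gamma'^N=0$.

The equation $\Gamma(X,Y)^{Nm^2}=0$ is a polynomial identity in the entries of $X$ and $Y$. It therefore holds over the commutative ring $C\otimes C$. The map $\iota\otimes\iota^{\mathsf T}$ embeds $S\otimes S^{\rm op}$ in $M_{m^2}(C\otimes C)$, and sends $\Gamma'$ to such an evaluation of $\Gamma$. Thus $\Gamma'$ is nilpotent.

Finally, $S\otimes S^{\rm op}$ is an iterated skew polynomial ring, by automorphisms, over a commutative polynomial ring. It is a Noetherian domain, so it embeds in a skew field. A nilpotent $N\times N$ matrix over a skew field has $N$-th power zero. ∎

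*Proof of Theorem D.* Clearly (3) implies (1) and (2). Assume (1) or (2). Put
$$N=g(d-1),\qquad m=\lfloor N/2\rfloor+1,$$
so that $N<2m\le n$.

We claim that $J(X,Y)$ is invertible for all $X,Y\in M_m(k)^g$. Under (1), it is a direct summand of $Dp(X\oplus Y\oplus0_{n-2m})$. Under (2), suppose $J(X,Y)H=0$. By (2.1), the tuples $\left(\begin{smallmatrix}X&H\\0&Y\end{smallmatrix}\right)\oplus0_{n-2m}$ and $X\oplus Y\oplus0_{n-2m}$ have the same image, so $H=0$.

In particular, the constant term of $J$ is invertible. After composing $p$ with a linear automorphism, we may write
$$J=I+J_1+\dots+J_{d-1},$$
with $J_a$ homogeneous of degree $a$. The polynomial $\det J(X,Y)$ has no zeros on $M_m(k)^g\times M_m(k)^g$, so it is identically $1$.

As in the commutative theory [BCW], we turn this into a nilpotence statement. Consider the $N\times N$ block companion matrix
$$\Gamma=\begin{pmatrix}-J_1&-J_2&\cdots&-J_{d-1}\\ I&0&\cdots&0\\ &\ddots&\ddots&\vdots\\ 0&&I&0\end{pmatrix}.$$
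For every $\lambda\in k$,
$$\det\bigl(I-\lambda\Gamma(X,Y)\bigr)=\det J(\lambda X,\lambda Y)=1.$$
So $\Gamma(X,Y)$ is nilpotent.

In the graded completion of $R^e$, write $J^{-1}=\sum_{i\ge0}G_i$ with $G_i$ homogeneous of degree $i$. Then $G_0=I$ and
$$G_i=-\sum_{a=1}^{d-1}J_aG_{i-a}\qquad(i\ge1),$$
where terms with negative index are zero. The first block column of $\Gamma^N$ therefore consists of $G_N,G_{N-1},\dots,G_{N-d+2}$.

These blocks have degree at most $N<2m$, so they vanish by Lemma 6.1. By the recursion, all later $G_i$ vanish too. Thus $J$ is invertible over $R^e$, and the Dicks–Lewin–Schofield theorem gives (3). ∎

## 7. Sharpness

**Example 7.1 (for $h>g$, a polynomial map may need a rational left inverse).** Let
$$p(x,y)=(x,\ xy,\ yx,\ y-yxy).$$
If $p(X,Y)=p(X,Y')$, the familiar zigzag computation gives $YXY=Y'XY=Y'XY'$. Hence $Y=Y'$, and $p$ is injective at every size. It has a rational left inverse, since $y=x^{-1}(xy)$.

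It has no polynomial left inverse. Indeed $p(\lambda,\lambda^{-1})=(\lambda,1,1,0)$ for $\lambda\in k^\times$, and $\lambda^{-1}$ is not a polynomial in $\lambda$.

**Example 7.2 (closure under direct sums is needed in Theorem C).** Suppose $\operatorname{char}k\ne2$, and let $r=(x,\ xy+yx)$. The equation $XY+YX=Z$ has a unique solution $Y$ for generic $X$, so $r$ is birational at every size.

However, in terms of the eigenvalues $\lambda_i$ of $X$,
$$\Delta_n=2^n\det X\prod_{i<j}(\lambda_i+\lambda_j)^2.$$
The factor $\det X$ occurs exactly once. By Theorem C, $r$ is not an automorphism of $F$.

**Example 7.3 (dense free sets do not suffice in Theorem B).** Let $k=\mathbb C$, put $w=[x,y]$, and consider
$$r(x,y,z)=\bigl(x,\ y,\ [x,z],\ [w,z]-z\bigr).$$
Write $W=[X,Y]$, and call a subspace *invariant* if it is invariant under $X$ and $W$. Let $\Omega$ consist of the triples $(X,Y,Z)$ for which the normalized trace of $W$ has real part:

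- less than $\frac12$ on every nonzero invariant subspace;
- greater than $-\frac12$ on every nonzero quotient by an invariant subspace.

Each $\Omega(n)$ is Euclidean open, by compactness of Grassmannians. It is dense, because $\operatorname{tr}W=0$ and $(X,W)$ is generically irreducible. A submodule of a direct sum is an extension of submodules of the summands, and likewise for quotients. So $\Omega$ is closed under direct sums, and is a dense free set.

Suppose that two distinct points of $\Omega$ have the same image. They differ only in $Z$, by some $H\ne0$ with $XH=HX$ and $WH=H(W+I)$. The kernel and image of $H$ are invariant. The normalized trace of $W$ on $\operatorname{im}H$ exceeds that on $\mathbb C^n/\ker H$ by $1$, contrary to the definition of $\Omega$. So $r$ is injective on $\Omega$.

We now show that $J$ has no left inverse. Let $F_2$ be the free skew field on $x,y$. Every basic set in two variables contains a pair $(X,[X,Y])$. To see this, choose $(A,B)$ with $A$ diagonal such that both $(A,\pm B)$ lie in the set. Their direct sum is similar to $\left(A\oplus A,\left(\begin{smallmatrix}0&B\\B&0\end{smallmatrix}\right)\right)$. Perturb $A\oplus A$ to a diagonal matrix $X$ with distinct entries. The second matrix has zero diagonal, so it equals $[X,Y]$ for some $Y$.

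Consequently there are homomorphisms $\alpha,\beta:F_2\to F$ fixing $x$, with $\alpha(y)=w$ and $\beta(y)=w+1$. Form $F\otimes_{F_2}F$, using $\alpha$ on the first factor and $\beta$ on the second. Its nonzero element $v=1\otimes1$ satisfies $xv=vx$ and $wv=v(w+1)$. Thus $J\,(0,0,v)^{\mathsf T}=0$, so $J$ has no left inverse. By Theorem B, $r$ has no free rational left inverse.

**Example 7.4 (the size in Theorem D must grow almost linearly with $d$).** Let $g\ge2$ and $n\ge1$. Choose $2n$ distinct words of length $\lceil\log_g2n\rceil$, at least one of which involves $x_1$. Substitute them into the standard polynomial of degree $2n$ to obtain $f\ne0$. Put
$$p=(x_1+f,\ x_2,\dots,x_g).$$
By the Amitsur–Levitzki theorem [AL], $p$ is the identity on $M_n(k)^g$.

Its Jacobian matrix is triangular, with diagonal $1+\partial_1f,1,\dots,1$. The element $\partial_1f$ is nonzero and homogeneous of positive degree in the graded domain $R^e$. So $1+\partial_1f$ is not a unit, and $p$ is not an automorphism.

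Since $\deg p=2n\lceil\log_g2n\rceil$, any valid threshold in Theorem D is at least a positive constant times $d/\log d$.
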